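\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,indentfirst}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Ramsey numbers of large non-expanding graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a graph non-expanding if it has bounded arrangeability and sublinear separators. Books, cycles, trees and the members of any proper minor-closed class are examples, whatever their maximum degree. For two such graphs of large order $n$, let $\rho$ be the lower bound on $r(H_1,H_2)$ given by the best random coloring. We express $\rho$ by a Hall-type condition and prove that
$r(H_1,H_2)\le 50(\kappa\rho+\chi n)$,
where $\chi$ bounds the chromatic numbers of the two graphs and $\kappa$ bounds those of the subgraphs induced by their vertices of large degree. Thus, for connected graphs with bounded $\kappa$, the random coloring and the Tur\'an coloring determine the Ramsey number up to a constant factor that does not depend on the class. A third kind of coloring shows that the factor $\kappa$ is necessary, up to $\log^2\kappa$. For any number of colors, the random coloring is optimal up to a factor depending only on the number of colors and on $\chi$.
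\end{abstract}

\section{Introduction}

Given graphs $H_1,\dots,H_q$, each with an edge, write $r(H_1,\dots,H_q)$ for the least $N$ such that in every $q$-coloring of the edges of $K_N$, some color $i$ contains $H_i$. The book $B_n^{(k)}$ is obtained by joining $n$ independent vertices to all vertices of a $K_k$.

Two constructions account for much of what is known about books. The first is the \emph{Tur\'an coloring}, in which one color is a disjoint union of cliques. If $H_1,H_2$ are connected of order $n$ and $\chi=\max_i\chi(H_i)$, it gives \cite{ch}
\begin{equation}\label{turan}
r(H_1,H_2)>(\chi-1)(n-1).
\end{equation}
Rousseau and Sheehan \cite{rs} showed that a coloring of this kind is extremal for $B_n^{(k)}$ versus a tree of order $n$. Lin and Peng \cite{lp} proved the asymptotic analogue $r(B_n^{(k)},C_n)=(k+1+o(1))n$ for cycles, and exact values followed in \cite{hu,ls}. The second is the \emph{random coloring}, which Conlon \cite{con} proved to be asymptotically optimal for $r(B_n^{(k)},B_n^{(k)})=(2^k+o(1))n$. For two books of different sizes, each construction is optimal in some range, see Conlon, Fox and Wigderson \cite{cfw2}. This raises the question of how generally the two constructions govern Ramsey numbers.

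For general sparse graphs, the known upper bounds are worst-case bounds. Linear bounds are due to Chen and Schelp \cite{cs} for arrangeable graphs and to Lee \cite{lee} for degenerate graphs. Recently, Dragani\'c and Sudakov \cite{ds} obtained $2^{O(\Delta)}n$ for maximum degree $\Delta$, and Chen and Lin \cite{cl} obtained $2^{O(d\chi)}n$ for degeneracy $d$. Much more is true without expansion. Allen, Brightwell and Skokan \cite{abs} proved that $r(H,H)\le(2\chi(H)+4)n$ if $H$ has bounded degree and sublinear bandwidth, so that \eqref{turan} gives the right order. Extensions to growing degrees appear in \cite{btw,lee2}, but these exclude vertices of linear degree, and hence books. Nikiforov and Rousseau \cite{nr} allow such vertices when the other graph is a clique or a comparatively small graph of a special form.

In this paper we treat all pairs of non-expanding graphs, with no condition on the degrees. Following \cite{cs}, a graph is \emph{$a$-arrangeable} if its vertices can be ordered $v_1,v_2,\dots$ so that, for each $i$, the neighbors of $v_i$ that come after $v_i$ have altogether at most $a$ neighbors in $\{v_1,\dots,v_i\}$. A graph of order $n$ is \emph{$(a,\eta)$-non-expanding} if it is $a$-arrangeable and one can delete at most $\eta n$ vertices so that every remaining component has at most $\eta n$ vertices. For each proper minor-closed class there is an $a$ such that, for every $\eta>0$, all large members are $(a,\eta)$-non-expanding \cite{ast,rt}. The same holds for each subgraph-closed class with separators of order $O(n^{1-\gamma})$, $\gamma>0$, see \cite{dn,zhu}.

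We now make the random bound explicit. Let $H$ have order $n$, let $S\subseteq V(H)$, and let $\F$ be a nonempty family of subsets of $S$ that is closed under taking supersets in $S$. Let $\mu_p(\F)$ be the probability that a $p$-random subset of $S$ lies in $\F$, and put
\[
D_H(\F)=\big|\{v\in V(H): N_H(v)\cap S\in\F\}\big|.
\]
Once $S$ has been placed in the random graph $G(N,p)$, only about $\mu_p(\F)N$ vertices can receive these $D_H(\F)$ vertices. Accordingly, define
\[
\rho_p(H)=\max_{S,\F}\frac{D_H(\F)-|S|\log^2n}{\mu_p(\F)},
\qquad
\rho(H_1,\dots,H_q)=\inf\ \max_i\rho_{p_i}(H_i),
\]
where the infimum is over all positive $p_1,\dots,p_q$ with sum $1$. The subtracted term pays for the choice of the image of $S$. For non-expanding $H$, Lemmas \ref{lower} and \ref{random} show that $\rho_p(H)$ is asymptotically the least $N$ for which $G(N,p)$ is likely to contain $H$. For example, $\rho_p(C_n)=n$ and $\rho_p(B^{(k)}_{n-k})=(1+o(1))p^{-k}n$.

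A \emph{hub} of $H$ is a vertex of degree at least $n/\log n$. Let $\kappa(H)$ be the least positive number of colors in a proper coloring of the subgraph induced by the hubs.

\begin{thm}\label{main}
For every $a$ there is an $\eta>0$ such that the following holds for large $n$. Let $H_1,H_2$ be $(a,\eta)$-non-expanding graphs of order $n$, and put $\rho=\rho(H_1,H_2)$, $\chi=\max_i\chi(H_i)$ and $\kappa=\max_i\kappa(H_i)$. Then
\[
(1-o(1))\rho\le r(H_1,H_2)\le 50(\kappa\rho+\chi n).
\]
\end{thm}

By \eqref{turan}, it follows that
\[
r(H_1,H_2)=\Theta(\rho+\chi n)
\]
whenever the graphs are connected and $\kappa$ is bounded, with constants depending on the bound for $\kappa$ alone. In every case $\kappa\le\chi$ and $n\le\rho$, so the random coloring is optimal up to a factor $100\chi$.

\medskip\noindent
{\bf Remark 1.} Theorem \ref{main} does not give leading constants. Its point is that it estimates the Ramsey number of each individual pair, with a constant independent of $a$. For instance, take $k$ disjoint pairs of vertices and join each further vertex to one member of every pair, using the $2^k$ choices equally often. This graph has $\rho=(1+o(1))(4/3)^kn$, so its Ramsey number is $\Theta((4/3)^kn)$ uniformly in $k$. Some condition like non-expansion is necessary: there are bipartite graphs of maximum degree $\Delta$, hence with $\rho=n$, whose Ramsey number is at least $2^{c\Delta}n$ \cite{grr}.

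\medskip
One might expect the formula $\Theta(\rho+\chi n)$ to hold for all $\kappa$. It does not, and the upper bound in Theorem \ref{main} is nearly best possible.

\begin{thm}\label{sharp}
Let $k$ be large and $s=2^k$. For all large $n$ there is a connected graph $H$ of order $n$, with treewidth bounded in terms of $k$, such that $\kappa(H)=s$, $\chi(H)=s+1$, $sn/2\le\rho(H,H)\le3sn$, and
\[
r(H,H)\ge \frac{s^2n}{2000k^2}.
\]
\end{thm}

The method also applies to any number of colors.

\begin{thm}\label{multi}
For all $q,\ell\ge2$ there is a $C=C(q,\ell)$ with the following property. For every $a$ there is an $\eta>0$ such that, if $H_1,\dots,H_q$ are $(a,\eta)$-non-expanding $\ell$-colorable graphs of large order $n$, then
\[
(1-o(1))\rho(H_1,\dots,H_q)\le r(H_1,\dots,H_q)\le C\rho(H_1,\dots,H_q).
\]
\end{thm}

The upper bounds extend to graphs of different orders by adding isolated vertices.

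We write $N_G(v)$ for the neighborhood of $v$, $d_G(v,U)$ for the number of its neighbors in $U$, and $e(A,B)$ for the number of pairs in $A\times B$ that are edges. The notation $\alpha\gg\beta$ means that $\beta$ is chosen sufficiently small in terms of $\alpha$ and the constants chosen earlier. The order $n$ is large in terms of all constants. We omit inessential floors and treat the parts of an equitable partition as having equal size.

Section 2 contains the regularity tools, the lower bounds and an embedding lemma. The three theorems are proved in Section 3.

\section{Preliminaries}

\subsection{Regularity method}

The density of a pair of vertex sets is $d(A,B)=e(A,B)/(|A||B|)$. The pair is \emph{$\eps$-regular} if $|d(A',B')-d(A,B)|\le\eps$ whenever $A'\subseteq A$ and $B'\subseteq B$ satisfy $|A'|\ge\eps|A|$ and $|B'|\ge\eps|B|$. We allow $A=B$. For Theorem \ref{main} we need the following form of the regularity lemma, due to Conlon, Fox and Wigderson \cite[Lemma 2.1]{cfw}.

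\begin{lem}\label{reg}
For all $\eps>0$ and $m_0$ there is an $M$ such that every sufficiently large graph has an equitable partition $V_1,\dots,V_m$, with $m_0\le m\le M$, in which each $(V_i,V_i)$ is $\eps$-regular and, for each $i$, at most $\eps m$ of the pairs $(V_i,V_j)$ are not $\eps$-regular.
\end{lem}

It is convenient to work with additive errors. We call $(A,B)$ \emph{$(\eps,d)$-uniform} if
\[
\big|e(A',B')-d|A'||B'|\big|\le\eps^2|A||B|\qquad\text{for all }A'\subseteq A,\ B'\subseteq B.
\]
An $\eps^2$-regular pair of density $d$ is $(\eps,d)$-uniform. For such a pair, a vertex $z\in A$ is \emph{typical} for $B'\subseteq B$ if $\big|d_G(z,B')-d|B'|\big|\le\eps|B|$. The first fact is immediate from the definition, and the second is the usual counting lemma.

\begin{fact}\label{typ}
Let $(A,B)$ be $(\eps,d)$-uniform. For each $B'\subseteq B$, all but at most $2\eps|A|$ vertices of $A$ are typical for $B'$. Subsets containing at least an $\alpha$-fraction of $A$ and of $B$ form an $(\eps/\alpha,d)$-uniform pair.
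\end{fact}

\begin{fact}\label{count}
Let $A_1,\dots,A_\ell$ be disjoint, with each $(A_i,A_j)$ being $(\eps,d_{ij})$-uniform and $d_{ij}\ge\delta$. If $A_i'\subseteq A_i$, then at least $\delta^{\ell^2}\prod|A'_i|-\ell^2\eps^2\prod|A_i|$ tuples in $\prod A_i'$ span a clique.
\end{fact}

\begin{fact}\label{thin}
Let $U,Z_1,\dots,Z_m$ be disjoint sets, large in terms of $\eps$. If each $(U,Z_i)$ is $(\eps,d_i)$-uniform with $d_i\ge d$, then one can delete edges between $U$ and $Z=\bigcup Z_i$ so that $(U,Z)$ becomes $(2\eps,d)$-uniform.
\end{fact}

To see Fact \ref{thin}, keep each edge between $U$ and $Z_i$ independently with probability $d/d_i$, and use Hoeffding's inequality with a union bound over the $2^{|U|+|Z|}$ pairs of subsets.

Fix $\ell\ge2$. An \emph{$(\eps,\delta)$-tile} consists of $\ell$ disjoint sets of equal size, its \emph{pages}, any two of which are $(\eps,d)$-uniform for some $d\ge\delta$.

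\begin{lem}\label{tile}
For all $\beta,\eps>0$ there is an $M_0$ such that, for large $N$, every graph with at most $N$ vertices and at least $\beta N^\ell$ copies of $K_\ell$ contains an $(\eps,\beta/2)$-tile with pages of size at least $N/M_0$.
\end{lem}
\noindent
{\bf Proof:} The graph has $N'\ge\beta N$ vertices. Apply Lemma \ref{reg} with parameter $\min\{\eps^2,\beta/10\}$ and $m_0\ge10/\beta$. Delete the edges inside parts, in irregular pairs, and in pairs of density below $\beta/2$. Fewer than $\beta N'^2$ edges are deleted, so some $K_\ell$ survives. The parts containing its vertices form the tile. \hfill$\Box$

\subsection{The random bound}

In an $a$-arrangeable ordering every vertex has at most $a$ earlier neighbors. Hence $\chi(H)\le a+1$, and any $m$ vertices span at most $am$ edges. It follows that, for each set $S$,
\begin{equation}\label{few}
\text{at most $a|S|$ vertices outside $S$ have more than $a$ neighbors in $S$.}
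\end{equation}
We say that $H$ satisfies $\mathrm H(p,m)$ if
\[
D_H(\F)\le m\,\mu_p(\F)+|S|\log^2n
\]
for all $S$ and all $\F$ whose minimal members have size at most $a$.

\begin{fact}\label{rho}
Let $H$ be $a$-arrangeable of large order $n$, and let $0<p\le1$. Then $n\le\rho_p(H)\le p^{-a}n$. If $0<\alpha\le1$ and $\alpha p\le p'\le1$, then $H$ satisfies $\mathrm H(p',\alpha^{-a}\rho_p(H))$.
\end{fact}
\noindent
{\bf Proof:} Taking $S=\emptyset$ gives the lower bound. If $\F$ has a member of size at most $a$, then $\mu_p(\F)\ge p^a$. Otherwise $D_H(\F)\le(a+1)|S|$ by \eqref{few}. This gives the upper bound. Finally, an $\alpha p$-random set arises from a $p$-random set by keeping each element with probability $\alpha$. So $\mu_{p'}(\F)\ge\alpha^a\mu_p(\F)$ when the minimal members of $\F$ have size at most $a$. \hfill$\Box$

\begin{lem}\label{lower}
Fix $a,q$ and $0<\xi<1$, and let all graphs be $a$-arrangeable of order $n\to\infty$.

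$(1)$ If $N\le\min\{(1-\xi)\rho_p(H),n^2\}$, then $G(N,p)$ contains $H$ with probability $o(1)$, uniformly in $p$ and $H$.

$(2)$ $r(H_1,\dots,H_q)\ge(1-o(1))\rho(H_1,\dots,H_q)$.
\end{lem}
\noindent
{\bf Proof:} (1) Let $S$ and $\F$ attain $\rho_p(H)$. If $S=\emptyset$, then $N<n$. Otherwise put $m=D_H(\F)-|S|$, so that $m\ge\rho_p(H)\mu_p(\F)+|S|(\log^2n-1)$. A copy of $H$ extending a given placement of $S$ requires at least $m$ further vertices whose neighborhoods in the image of $S$ belong to the image of $\F$. The number of such vertices is binomial with mean at most $(1-\xi)m$. By Chernoff's inequality it reaches $m$ with probability at most $e^{-\xi^2m/2}$. There are at most $n^{2|S|}$ placements, and (1) follows.

(2) Put $m=(1-\xi)\rho(H_1,\dots,H_q)\le q^an$. The Ramsey number is at least $n$, so we may assume $m\ge n$. The function $p\mapsto\rho_p(H_i)$ is continuous and non-increasing, and equals $n$ at $p=1$. Let $t_i=\inf\{p>0:\rho_p(H_i)\le m\}$. Since $m<\rho(H_1,\dots,H_q)$, we have $\sum t_i\ge1$. Put $p_i=t_i/\sum_jt_j$. Then either $p_i=0$ or $\rho_{p_i}(H_i)\ge m$. Color the edges of $K_N$, $N=(1-\xi)m$, independently with probabilities $p_i$. By (1), with high probability no color $i$ contains $H_i$. As $\xi$ is arbitrary, (2) follows. \hfill$\Box$

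\subsection{An embedding lemma}

The next lemma embeds $H$ in a book-like system of uniform pairs: a small spine joined to many tiles. Its last step is a greedy embedding with reserved vertices, following Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{kss} and B\"ottcher, Kohayakawa, Taraz and W\"urfl \cite{bktw}. The results of \cite{bktw} require maximum degree $O(n/\log n)$. Here vertices of linear degree are handled by Hall's theorem, and the others by a deterministic second moment argument.

\begin{lem}\label{embed}
Let $a\ge1$, $\ell\ge2$, $1\le s\le\ell$ and $0<\delta,\xi\le1/2$. There is an $\eps>0$ such that for every $M$ there is an $\eps'>0$ such that for every $M'$ there is an $\eta>0$ for which the following holds when $n$ is large.

Let $H$ be $(a,\eta)$-non-expanding of order $n$, with $\chi(H)\le\ell$ and $\kappa(H)\le s$. Suppose that $H$ satisfies $\mathrm H(p,m)$, where $p\ge\delta$ and $m\ge n$. Let $G$ contain sets $W_1,\dots,W_{s+\ell}$ and at most $M$ $(\eps,\delta)$-tiles, all disjoint, such that:

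$(1)$ each $W_i$ has size at least $n/M'$, each page has size at least $n/M$, and the pages have total size $N_0\ge(1+\xi)m$;

$(2)$ each pair $(W_i,W_j)$ with $i\ne j$, and each pair $(W_i,Y)$ with $Y$ a page, is $(\eps',d)$-uniform for some $d\ge\delta$;

$(3)$ we have $d=p$ for the pairs $(W_i,Y)$ with $i\le s$.

\noindent Then $G$ contains $H$.
\end{lem}
\noindent
{\bf Proof:} Put $\lambda=\xi\delta^{2a}/20$ and $L=\lceil4a/\lambda\rceil$, and choose
\[
\lambda,\,1/\ell\gg\theta_1\gg\dots\gg\theta_{L+1}\gg\eps,\qquad \eps,\,1/M\gg\eps',\qquad \eps',\,1/M'\gg\eta .
\]
The degrees of $H$ sum to at most $2an$. So for some $i\le L$ the vertices with degree in $[\theta_{i+1}n,\theta_in)$ have degree sum at most $\lambda n/2$. Let $P$ be the set of their neighbors, and let $S$ be the set of vertices of degree at least $\theta_in$. Put
\[
h=\lceil2a/\theta_i\rceil,\qquad\theta=\theta_{i+1},\qquad\sigma=\theta^{1/4}.
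\]
Then $|P|\le\lambda n/2$, $|S|\le h$, and $\lambda,1/h\gg\sigma$. All vertices of $S$ are hubs.

\medskip\noindent
{\bf Step 1: Assigning the vertices.}
\medskip

Let $Z$ consist of $S$, the vertices with more than $a$ neighbors in $S$, and a set of at most $\eta n$ vertices whose deletion leaves components of order at most $\eta n$. By \eqref{few}, $|Z|\le2\eta n$. The \emph{type} of $v\notin Z$ is the set $N_H(v)\cap S$, which has size at most $a$. Let $n_T$ be the number of vertices of type $T$.

Assign $S$ to $W_1,\dots,W_s$ according to a proper $s$-coloring. Fix a proper $\ell$-coloring of $H$, and assign the vertices of $Z\setminus S$ of color $c$ to $W_{s+c}$. Independently for each component of $H-Z$, choose a tile with probability proportional to its size, and match the $\ell$ colors to its pages uniformly at random. Write $B_v$ for the set to which $v$ is assigned. If $uv$ is an edge, then $(B_u,B_v)$ is one of our uniform pairs, and we denote its parameter $d$ by $d_{uv}$.

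For $A\subseteq V(H)\setminus Z$ and a page $Y$, the number of vertices of $A$ assigned to $Y$ has mean $|A||Y|/N_0$ and variance at most $\eta n^2$. It therefore exceeds its mean by $\eta^{1/4}n\le\theta|Y|$ with probability at most $\eta^{1/2}$. Apply this to the vertices of each type, to $P\setminus Z$, and to $N_H(x)\setminus Z$ for each of the at most $2a\eta^{-1/4}$ vertices $x$ of degree at least $\eta^{1/4}n$. There are at most $\ell M$ pages and $N_0\ge n$. Thus we can fix an assignment such that, for every page $Y$:

\smallskip
(a) at most $n_T|Y|/N_0+\theta|Y|$ vertices of type $T$ are assigned to $Y$;

(b) at most $\lambda|Y|$ vertices of $P$ are assigned to $Y$;

(c) each vertex of degree less than $\theta n$ has at most $2\theta|Y|$ neighbors assigned to $Y$.

\medskip\noindent
{\bf Step 2: Embedding $S$.}
\medskip

Split each page as $Y=Y^0\cup Y^1$ with $|Y^1|=\xi|Y|/4$. We choose the images $\phi(x)\in B_x$ of the vertices $x\in S$ one at a time. At any moment, each of the sets $W_j$, $Y^0$, $Y^1$ is divided into at most $2^h$ atoms, according to adjacency to the images already chosen outside that set. We choose $\phi(x)$ to be unused, adjacent to the images of the embedded neighbors of $x$, and typical for every atom outside $B_x$.

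Inductively, the size of each atom differs from the value predicted by the densities by at most $h\eps'$ times the size of the spine set or page containing it. Hence the first two requirements leave at least $\delta^h|B_x|/2$ choices. By Fact \ref{typ}, the third excludes at most $2^{h+2}\ell(M+1)\eps'|B_x|$. So all of $S$ can be embedded.

We claim that each $Y^0$ contains disjoint \emph{cells} $U_{Y,T}$, one for each $T\subseteq S$ with $|T|\le a$, such that $U_{Y,T}$ lies in the common neighborhood of $\phi(T)$ and
\[
|U_{Y,T}|=n_T|Y|/N_0+2\sigma|Y|.
\]
We check Hall's condition. Take a nonempty collection of such sets $T$, let $\F$ be the family of their supersets in $S$, and write $\mu=\mu_p(\F)\ge\delta^a$. By (3), the number of vertices of $Y^0$ adjacent to all of $\phi(T)$ for some $T$ in the collection is at least
\[
(1-\xi/4)\mu|Y|-2^hh\eps'|Y|.
\]
By $\mathrm H(p,m)$, the number required is at most
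\[
\frac{m\mu+h\log^2n}{N_0}|Y|+2^{h+1}\sigma|Y|\le(1-\xi/2)\mu|Y|+2^{h+2}\sigma|Y|,
\]
which is smaller. So the cells exist. By (a), the size of $U_{Y,T}$ exceeds the number of vertices of type $T$ assigned to $Y$ by at least $\sigma|Y|$. In particular, at most $|Y|$ vertices are assigned to $Y$.

\medskip\noindent
{\bf Step 3: Embedding $H-S$.}
\medskip

We embed the remaining vertices in the arrangeable order. For $v\notin S$, let $N^-(v)$ be the set of its earlier neighbors outside $S$, and put $\pi_v=\prod_{x\in N^-(v)}d_{xv}\ge\delta^a$.

A vertex $v\in Z\setminus S$ has one \emph{list}, initially the common neighborhood of $\phi(N_H(v)\cap S)$ in $B_v$. A vertex of type $T$ assigned to $Y$ has two lists. Its \emph{main list} is initially $U_{Y,T}$, and its \emph{reserve list} is initially the common neighborhood of $\phi(T)$ in $Y^1$. Whenever some $x\in N^-(v)$ is embedded, the lists of $v$ are intersected with $N_G(\phi(x))$. They are final when the turn of $v$ comes.

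Call an ordered pair $(u,v)$ of distinct vertices outside $Z\cup P$ \emph{free} if they have the same page and the same type, and $N^-(u)\cap N^-(v)=\emptyset$. Such a pair is \emph{affected} by $x$ if $x\in N^-(u)\cup N^-(v)$. It is \emph{spoiled} by $x$ if, in addition, $\phi(x)$ is not typical for the intersection of the current main lists of $u$ and $v$. We shall choose every image $\phi(x)$ so that:

\smallskip
(i) $\phi(x)$ is typical for every current list of every later neighbor of $x$ outside $S$;

(ii) for each page, at most a $\sqrt\eps$-fraction of its free pairs affected by $x$ are spoiled by $x$.
\smallskip

These conditions exclude few vertices. By arrangeability, the later neighbors of $x$ have at most $2^{h+1+a}$ distinct lists within any one spine set or page. If $x\notin Z$, these neighbors are assigned to at most $2\ell$ sets. By Fact \ref{typ} and Markov's inequality, (i) and (ii) then exclude at most
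\[
2\ell\big(2^{h+a+2}\eps+2\sqrt\eps\big)|B_x|<\sigma^2|B_x|
\]
vertices. If $x\in Z$, all relevant pairs are uniform with error $\eps'$, and the bound becomes
\[
\ell(M+1)\big(2^{h+a+2}\eps'+2\eps'/\sqrt\eps\big)|B_x|<\sigma^2|B_x|.
\]
It therefore suffices to find, at each step, a list of $x$ with at least $\sigma^2|B_x|$ unused vertices.

By (i), the size of each final list of $v$ is within $a\eps|B_v|$ of $\pi_v$ times its initial size. For $v\in Z$, the list has size at least $\delta^{a+h}|B_v|/4$, and at most $|Z|\le2\eta M'|B_v|$ of its vertices are used. This is enough.

Now let $v$ be assigned to a page $Y$. We use its main list if $v\notin P$ and that list has at least $\sigma\pi_v|Y|/2\ge\sigma^2|Y|$ unused vertices. Otherwise we call $v$ \emph{diverted} and use its reserve list, which has size at least $4\lambda|Y|$. By (b) and the following claim, at most $2\lambda|Y|$ vertices assigned to $Y$ are diverted. So the reserve list also has enough unused vertices, and the embedding can be completed.

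\medskip
{\em Claim.} At any time, the set $Q$ of diverted vertices outside $P$ with page $Y$ and type $T$, including the current vertex if it is one of them, has size at most $2^{-h}\lambda|Y|$.
\medskip

{\em Proof.} Put $U=U_{Y,T}$, and let $U'$ be its currently unused part, so that $|U'|\ge\sigma|Y|$. For $v\in Q$, let $C_v$ be its final main list, and define $f_v=\mathbf 1_{C_v}/\pi_v-1$ on $U$. As $v$ was diverted, $|C_v\cap U'|<\pi_v|U'|/2$. Thus $\sum_{z\in U'}f_v(z)\le-|U'|/2$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{second}
\Big\|\sum_{v\in Q}f_v\Big\|_2^2\ge\frac{\sigma}{4}|Q|^2|Y|.
\end{equation}
If $(u,v)\in Q^2$ is free and was never spoiled, then $|C_u\cap C_v|\le\pi_u\pi_v|U|+2a\eps|Y|$. Together with $|C_v|\ge\pi_v|U|-a\eps|Y|$ and the same bound for $u$, this yields
\[
\langle f_u,f_v\rangle\le4a\eps\delta^{-2a}|Y|.
\]
Every pair satisfies $\langle f_u,f_v\rangle\le\delta^{-2a}|Y|$.

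Each free pair is affected at most $2a$ times, so by (ii) at most $2a\sqrt\eps|Y|^2$ pairs in $Q^2$ are spoiled. If $u\notin P$, all vertices of $N^-(u)$ have degree less than $\theta n$. So by (c), at most $|Y|(1+2a\theta|Y|)$ pairs in $Q^2$ are not free. These two numbers sum to at most $3a\theta|Y|^2$. Comparing with \eqref{second}, we obtain
\[
\frac\sigma4|Q|^2\le4a\eps\delta^{-2a}|Q|^2+3a\theta\delta^{-2a}|Y|^2.
\]
Hence $|Q|^2\le24a\delta^{-2a}\sigma^3|Y|^2\le(2^{-h}\lambda|Y|)^2$. This proves the claim and the lemma. \hfill$\Box$

\medskip
As a first consequence, the bound in Lemma \ref{lower}(1) is asymptotically sharp.

\begin{lem}\label{random}
For fixed $a$ and $0<p,\xi<1$ there is an $\eta>0$ such that, if $H$ is $(a,\eta)$-non-expanding of order $n\to\infty$ and $N\ge(1+\xi)\rho_p(H)$, then $G(N,p)$ contains $H$ with high probability.
\end{lem}
\noindent
{\bf Proof:} Take $s=\ell=a+1$. Fix $2\ell$ spine sets of size $\xi n/(4\ell)$ and $\ell$ equal pages of total size $(1+\xi/2)\rho_p(H)$, all disjoint. With high probability all pairs of these sets are $(\eps',p)$-uniform, and Lemma \ref{embed} applies. \hfill$\Box$

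\section{Proofs of Theorems \ref{main}, \ref{sharp} and \ref{multi}}

The lower bounds in Theorems \ref{main} and \ref{multi} are given by Lemma \ref{lower}. For the upper bounds we use the following normalization. Write $\rho=\rho(H_1,\dots,H_q)$, and fix $0<\delta<1/(2q)$ with $(1-q\delta)^a\ge0.99$. Choose densities $p_i$ with sum $1$ and $\rho_{p_i}(H_i)\le1.01\rho$, and replace each $p_i$ by $(1-q\delta)p_i+\delta$. The new densities still sum to $1$ and lie in $[\delta,1-\delta]$. By Fact \ref{rho},
\begin{equation}\label{hall}
\text{each $H_i$ satisfies $\mathrm H(p_i,1.1\rho)$ and $\mathrm H(1-\delta,1.1n)$.}
\end{equation}
We apply Lemma \ref{embed} with $\xi=1/2$. In the two cases of \eqref{hall}, pages of total size $2\rho$ and $2n$, respectively, are then sufficient.

\subsection{Proof of Theorem \ref{main}}

Put $\ell=\chi$, $s=\kappa$ and $N=50(s\rho+\ell n)$. There are only finitely many possibilities for $s$ and $\ell$, so we regard them as fixed. By Fact \ref{rho}, $N\le Kn$ with $K=100\ell2^a$. Consider a coloring of $K_N$ with no red $H_1$ and no blue $H_2$.

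Let $\beta=\delta^{\ell^2}/(\ell!K^\ell)$. Take $\eps$ from Lemma \ref{embed}, with $\beta/2$ as the lower bound on densities, and $M_0$ from Lemma \ref{tile}. For $i=1,2,3$, apply Lemma \ref{reg} to the blue graph with parameter $\eps_i^2$ and $m_0\ge1/\eps_i$. This gives a partition $\mathcal P_i$ with at most $M_i$ parts. We choose the constants so that
\[
\beta,\,\eps,\,1/M_0\gg\eps_1,\qquad 1/M_1\gg\eps_2,\qquad 1/M_2\gg\eps_3,\qquad 1/M_3\gg\eta .
\]

As in \cite{con,cfw}, call a part blue if its internal blue density is at least $1/2$, and red otherwise. Each vertex lies in three parts, two of which have the same color. By symmetry between the colors, we may assume that there are $i<j$ and a set $X$ with
\[
|X|\ge N/6\ge8(s\rho+\ell n)
\]
whose vertices lie in blue parts of both $\mathcal P_i$ and $\mathcal P_j$. The purpose of having two scales is to take the spine from a partition that is much more regular than the number of tiles requires.

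We call the parts of $\mathcal P_j$ \emph{clusters}. Two vertices are \emph{$t$-blocked} if their clusters coincide, or form a pair that is not $\eps_j^2$-regular, or form a pair of blue density at least $t$.

\medskip\noindent
{\bf Step 1: The absence of a blue $H_2$.}

\medskip
{\em Claim.} Let $(t,m)$ be $(p_2,\rho)$ or $(1-\delta,n)$. Each $u\in X$ is $t$-blocked with at most $4m$ vertices of $X$.
\medskip

{\em Proof.} Suppose otherwise, and let $U$ be the cluster of $u$. Let $Z$ be the union of the other clusters that form with $U$ a regular pair of blue density at least $t$. The cluster $U$ and the clusters irregular to it contain at most $2\eps_jN\le n$ vertices, so $|X\cap Z|>3m$. By Fact \ref{thin}, after discarding blue edges we may assume that $(U,Z)$ is $(2\eps_j,t)$-uniform.

For each $V\in\mathcal P_i$ with $|X\cap Z\cap V|\ge|V|/K$, split $X\cap Z\cap V$ into $\ell$ equal pages. Such a part $V$ is blue, so by Fact \ref{typ} these pages form a blue $(\ell K\eps_i,1/2)$-tile. There are at most $M_i$ tiles, and the pages have size at least $N/(\ell KM_i)$. The other parts of $\mathcal P_i$ contain at most $N/K\le n$ vertices of $X\cap Z$, so the tiles cover at least $2m$ vertices.

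Split $U$ into equal sets $W_1,\dots,W_{s+\ell}$. Since $U$ is blue, any two of them are $(2\ell\eps_j,d)$-uniform in blue with $d\ge1/2$. Each of them forms a $(4\ell KM_i\eps_j,t)$-uniform pair with each page. As $1/M_i\gg\eps_j$, Lemma \ref{embed} and \eqref{hall} give a blue $H_2$, a contradiction. \hfill$\Box$

\medskip\noindent
{\bf Step 2: Finding a red $H_1$.}
\medskip

Since $|X|\ge4(s+\ell)n$, the claim allows us to choose $u_1,\dots,u_{s+\ell}\in X$ greedily so that no two are $(1-\delta)$-blocked. Their clusters $W_1,\dots,W_{s+\ell}$ are distinct and pairwise regular, with red density at least $\delta$. Let $Y$ consist of the vertices of $X$ that are neither $p_2$-blocked with any of $u_1,\dots,u_s$ nor $(1-\delta)$-blocked with any of $u_{s+1},\dots,u_{s+\ell}$. Then
\[
|Y|\ge|X|-4s\rho-4\ell n\ge2\rho+4\ell n.
\]
Every cluster meeting $Y$ is regular with all the $W_b$. Its red density to $W_b$ is at least $1-p_2=p_1$ if $b\le s$, and at least $\delta$ otherwise.

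Let $Y'\subseteq Y$ have size at least $4\ell n$. By the claim, at least $(4n)^\ell$ ordered $\ell$-tuples in $Y'$ contain no $(1-\delta)$-blocked pair. Group these tuples by their clusters and apply Fact \ref{count}. We find that $Y'$ contains at least
\[
\frac1{\ell!}\Big(\delta^{\ell^2}(4n)^\ell-\ell^2\eps_j^2N^\ell\Big)\ge\beta N^\ell
\]
red copies of $K_\ell$. By Lemma \ref{tile}, it contains a red $(\eps,\beta/2)$-tile with pages of size at least $N/M_0$. Removing tiles one at a time, we cover at least $2\rho$ vertices of $Y$ with at most $M_0$ disjoint tiles.

Finally, apply Fact \ref{thin} to each $W_b$ and the union of the clusters meeting $Y$. Each pair consisting of $W_b$ and a page becomes $(2M_0\eps_j,d)$-uniform in red, with $d=p_1$ for $b\le s$ and $d=\delta$ otherwise. As $1/M_0\gg\eps_j$, Lemma \ref{embed} and \eqref{hall} give a red $H_1$. This contradiction proves Theorem \ref{main}. \hfill$\Box$

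\subsection{Proof of Theorem \ref{sharp}}

Put
\[
t=\Big\lfloor\frac{s}{160k^2}\Big\rfloor,\qquad M=st,\qquad\gamma=\frac1{32tk}.
\]
Choose $J$ such that $D=(1/2-\gamma/4)J$ is an integer and $e^{-\gamma^2J/8}\le1/M$.

The graph $H$ has an independent set $A$ of size $k$ and a complete $s$-partite graph with classes $B_1,\dots,B_s$ of size $J$. The other vertices are independent. Each of them is joined to all of $A$ and to exactly $D$ vertices of every $B_i$, and all choices are used equally often, up to rounding. Then $H$ is connected and has treewidth at most $k+sJ$. Its hubs are the vertices of $A$ and of the $B_i$, so $\kappa(H)=s$, and $\chi(H)=s+1$.

\medskip\noindent
{\bf Step 1: The value of $\rho$.}
\medskip

One of the two densities in the definition of $\rho(H,H)$ is at most $1/2$. Taking $S=A$ and $\F=\{A\}$ gives $\rho(H,H)\ge sn/2$.

In $G(2sn,1/2)$, with high probability we can embed the hubs among the first $\sqrt n$ vertices. By Hoeffding's inequality, each later vertex is adjacent to all of $A$ and to at least $D$ vertices of every $B_i$ with probability at least $(1-s/M)/s\ge0.9/s$. Let each such vertex select $D$ of its neighbors in every $B_i$ uniformly at random. All choices are equally likely, so with high probability each occurs more often than it does in $H$. Thus $H$ embeds, and Lemma \ref{lower}(1) gives $\rho(H,H)\le\rho_{1/2}(H)\le3sn$.

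\medskip\noindent
{\bf Step 2: The coloring.}
\medskip

Put $\theta=12k/s$. Let $\zeta$ be a random variable in $\{0,1,\dots,8t\}$ with $\Pr(\zeta\ge j)=\theta/j$ for $1\le j\le8t$. Its mean is at most $\theta k$. A \emph{random label} is a vector $f=(f(1),\dots,f(M))$ of independent copies of $\zeta$, conditioned on
\[
\sum_cf(c)\le2\theta kM.
\]
This event has probability at least $1/2$. By symmetry, each coordinate of a random label has mean at most $2\theta k$.

Take $M$ disjoint blue cliques of size $w=\lfloor n/10\rfloor$, and put $N=Mw$. Write $c(x)$ for the index of the clique containing $x$. Give each vertex $x$ a label $f_x$, so that within each clique the labels occur in the proportions of a random label, up to $o(1)$. Independently for $x,y$ in different cliques, color $xy$ blue with probability
\[
b(x,y)=\frac12-\gamma+\gamma\big(f_x(c(y))+f_y(c(x))\big)\le\frac12+\frac1{2k},
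\]
and red otherwise. Within a clique, put $b(x,y)=1$.

Fix a placement of the hubs, and identify the hubs with their images. Call another vertex a \emph{candidate} in a color if, in that color, it is adjacent to all of $A$ and to at least $D$ vertices of every $B_i$. If the mean probability of that color between a vertex and some $B_i$ is at most $1/2-\gamma/2$, then by Hoeffding's inequality the vertex is a candidate with probability at most $1/M$. Such vertices contribute at most $N/M=w$ to the expected number of candidates. We bound the contribution of the others.

\medskip\noindent
{\bf Case 1.} The color is blue.
\medskip

For every $x$, the nonnegative numbers $b(x,y)-1/2+\gamma$, summed over $y$, total at most
\[
w+4\gamma\theta kN+o(n)=w+48\gamma k^2tw+o(n).
\]
Average over $x\in B_1$ and apply Markov's inequality. The number of vertices whose mean blue probability to $B_1$ exceeds $1/2-\gamma/2$ is at most
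\[
64ktw+96k^2tw+o(n)\le sw.
\]
If clique $c$ contains $a_c$ vertices of $A$, each other vertex in it is blue to all of $A$ with probability at most $3\cdot2^{a_c-k}$. The vertices just counted that lie in cliques with $a_c=0$ therefore contribute at most $3w$. The cliques with $a_c\ge1$ contribute at most $3w\sum_{c:a_c\ge1}2^{a_c-k}\le3w$. Hence the expected number of blue candidates is at most $7w$.

\medskip\noindent
{\bf Case 2.} The color is red.
\medskip

We need only consider placements in which no clique meets two of the classes $B_i$. Then at least $s/2$ classes meet at most $2t$ cliques each. For such a class and a clique $c$ meeting it, let $\pi_c$ be the fraction of the class lying in $c$. Call $c$ \emph{heavy} if $\pi_c\ge1/(4t)$. The heavy cliques contain at least half of each of these classes, so $\sum_{c\text{ heavy}}\pi_c\ge s/4$.

The edge $xy$ is red with probability at most $1/2+\gamma-\gamma f_y(c(x))$. If $\pi_cf_y(c)\ge2$ for some heavy $c$, then the mean red probability between $y$ and the corresponding class is at most $1/2-\gamma$, and $y$ has already been counted.

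For heavy $c$ we have $\lceil2/\pi_c\rceil\le\min\{8t,3/\pi_c\}$, so $\Pr(\pi_c\zeta\ge2)\ge\theta\pi_c/3$. A random label therefore has $\pi_cf(c)<2$ for all heavy $c$ with probability at most
\[
2\exp(-\theta s/12)=2e^{-k}\le2/s.
\]
So at most $2tw+o(n)$ vertices remain. Each is red to all of $A$ with probability at most $(1/2+\gamma)^k\le3/s$. Hence the expected number of red candidates is at most $2w$.

\medskip
For a fixed placement and color, different vertices are candidates independently. Since $7w\le0.7n$, there are more than $0.8n$ candidates with probability $e^{-\Omega(n)}$. There are only polynomially many placements, and a copy of $H$ needs $n-k-sJ$ candidates. So some coloring has no monochromatic $H$, and
\[
r(H,H)>stw\ge\frac{s^2n}{2000k^2}.
\]
This completes the proof of Theorem \ref{sharp}. \hfill$\Box$

\subsection{Proof of Theorem \ref{multi}}

Let $R$ be the $q$-color Ramsey number of $K_{3\ell}$. Take $c>0$ small in terms of $q$ and $\ell$, and put $N=4\ell\rho/c$ and $\beta=c\delta^{\ell^2}/(4\ell!)$. Take $\eps$ from Lemma \ref{embed}, with $s=\ell$ and with $\beta/2$ as the lower bound on densities. Take $M_0$ from Lemma \ref{tile}, and let $\beta,1/M_0\gg\eps_1$.

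Consider a $q$-coloring of $K_N$. The multicolor regularity lemma \cite{ks} gives an equitable partition into $m$ clusters, with $m\ge1/\eps_1$ bounded, in which all but $\eps_1^2m^2$ pairs are $\eps_1^2$-regular in every color. Since $\sum p_i=1$, we can label each regular pair with a color $i$ in which its density is at least $p_i$.

At least half of the $R$-sets of clusters contain only regular pairs, and each of these contains a monochromatic $K_{3\ell}$. By double counting, some color $i$ has at least $cm^{3\ell}$ ordered copies of $K_{3\ell}$ among the clusters. Hence there are clusters $W_1,\dots,W_{2\ell}$ that extend to such a copy in at least $cm^\ell$ ways. Let $Y$ be the union of the clusters joined to all of them in color $i$.

Suppose that $Y'\subseteq Y$ and $|Y\setminus Y'|\le cN/(2\ell)$. The extending tuples of clusters contain at least $cN^\ell$ tuples of vertices, and at least $cN^\ell/2$ of these lie in $Y'$. By Fact \ref{count}, $Y'$ contains at least $\beta N^\ell$ copies of $K_\ell$ in color $i$. So we may apply Lemma \ref{tile} repeatedly until the tiles cover at least $cN/(2\ell)=2\rho$ vertices of $Y$.

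As before, Fact \ref{thin} makes every pair consisting of a set $W_b$ and a page $(2M_0\eps_1,p_i)$-uniform. Lemma \ref{embed} and \eqref{hall} now give a copy of $H_i$ in color $i$. Thus Theorem \ref{multi} holds with $C=4\ell/c$. \hfill$\Box$

\medskip\noindent
{\bf Remark 2.} Conlon, Fox and Sudakov \cite{cfs} conjectured that deleting a vertex changes a Ramsey number by at most a constant factor, and Wigderson \cite{wig} disproved this. For graphs $H$ as in Theorem \ref{main}, the conjecture holds up to the chromatic number:
\[
r(H,H)\le301\,\chi(H)\,r(H-v,H-v).
\]
Indeed, let $N=r(H-v,H-v)$. By symmetry, $G(N,1/2)$ contains $H-v$ with probability at least $1/2$. Looking inside one neighborhood, we see that $G(3N,1/2)$ contains $H$ with probability at least $1/2-o(1)$. Lemma \ref{lower}(1) then gives $\rho_{1/2}(H)\le(3+o(1))N$, and Theorem \ref{main} applies.

We do not know whether arrangeability can be weakened to degeneracy in our theorems.

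\end{document}
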